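\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{$F$-irregular graphs from a threshold graph and a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A host graph is $F$-irregular if no two of its vertices lie in the same number
of copies of $F$. By work of Schreib and of Dovzhenok and Filuta, every
connected graph $F$ on at least three vertices has a nontrivial connected
$F$-irregular host. We give a short, self-contained proof. Join distinct
$i,j\in\{1,\dots,4m\}$ when $i+j\le 5m$ and $i+j\ne 4m+1$. For large $m$, this
one graph serves for all noncomplete $F$ of a given order: a single counting
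identity shows that its $F$-degrees are strictly decreasing. For complete $F$
it is enough to add one vertex.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A graph with more than one vertex always has two vertices of equal
degree~\cite{behzad1967}. Several ways around this obstruction are discussed
in~\cite{chartrand1988}. One of them, due to Chartrand, Holbert, Oellermann and
Swart~\cite{chartrand1987}, is to count copies of a fixed pattern $F$ in place
of edges. The \emph{$F$-degree} $d_F^H(v)$ of a vertex $v$ of a host $H$ is the
number of copies of $F$ in $H$ that contain $v$, and $H$ is
\emph{$F$-irregular} if no two vertices have the same $F$-degree. They
conjectured in 1987 that a nontrivial such host exists whenever $F$ is
connected and has at least three vertices.

The conjecture is now a theorem. Schreib~\cite{schreib2026} treats noncomplete
patterns with a threshold graph, modified by a deleted edge and a weighted
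incidence matrix, and quotes~\cite{chartrand1987} for complete patterns.
Dovzhenok~\cite{dovzhenoknote2026} has since observed that the constructions
printed in~\cite{chartrand1987} fail for $K_5$ and for $K_k$ with $k\ge7$.
Dovzhenok and Filuta~\cite{dovzhenokfiluta2026}, in a manuscript dating from
2024, obtain infinitely many hosts for every pattern, as conjectured
in~\cite{dovzhenok2024}. They use three constructions, each with its own
analysis: one for complete patterns, one for patterns with a pendant vertex,
and one for the rest. Zhang~\cite{zhang2026} obtains regular hosts for all
patterns other than stars, by a much longer argument. Our purpose is to give a
simpler proof of the existence theorem.

\begin{theorem}
\label{thm:main}
Let $F$ be a finite connected graph on at least three vertices. Then some
finite connected graph on at least two vertices is $F$-irregular.
\end{theorem}

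As in~\cite{schreib2026,dovzhenokfiluta2026}, we start from a threshold graph,
whose neighborhoods are nested. The threshold graphs in those papers have
vertices of bounded degree, which need special treatment depending on the
minimum degree of $F$. Here we make a quarter of the vertices dominating, so
that the minimum degree of $F$ plays no role. This creates many twins, and we
separate them all at once by deleting a perfect matching
(Section~\ref{sec:host}). The separation rests on the fact that two adjacent
edges lie in more copies of $F$ than two disjoint edges
(Section~\ref{sec:compare}). For complete $F$ one pair remains to be separated,
and one new copy of $F$ does this (Section~\ref{sec:complete}). Related devices
occur in the earlier proofs: Schreib places two exceptional vertices by
comparing copies through three and through four prescribed vertices, and
Dovzhenok and Filuta break a tie by creating a single clique.

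\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. A \emph{copy} is a subgraph isomorphic to $F$,
not necessarily induced. Throughout, $F$ is connected and has $k\ge3$ vertices.
Write $c(G)$ for the number of copies in a graph $G$. Since
$d_F^H(v)=c(H)-c(H-v)$, any two vertices $u,v$ of a host $H$ satisfy
\begin{equation}
\label{eq:delete}
d_F^H(u)-d_F^H(v)=c(H-v)-c(H-u).
\end{equation}

Copies will be produced as follows. Let $U$ be a set of $k$ vertices of a
graph. If $U$ is a clique, then any edge or two-edge path in $U$ lies in a copy
with vertex set $U$, because $F$ contains a two-edge path. If $F$ is
noncomplete, the same holds for a two-edge path whose ends are the only
nonadjacent pair in $U$. Indeed, a connected noncomplete graph has an induced
two-edge path, and we map that path onto the given one.

\section{The host and its size}
\label{sec:host}

Choose an integer $m\ge 2k+8$ so large that
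\begin{equation}
\label{eq:size}
\binom{m-8}{k-3}>R,\qquad\text{where } R=k!\binom{4m}{k-4}.
\end{equation}
For $k=3$ we have $R=0$, and for $k\ge4$ the two sides are polynomials in $m$
of degrees $k-3$ and $k-4$. So every sufficiently large $m$ will do. Since
$m-8\ge 2k$, we also have $\binom{m-8}{k-2}>\binom{m-8}{k-3}$, and hence
\begin{equation}
\label{eq:size2}
\binom{m-8}{k-2}\ge R+2.
\end{equation}
A $k$-set carries at most $k!$ copies. Thus in a graph on at most $4m$
vertices, at most $R$ copies contain four given vertices.

Let $T$ be the graph on $\{1,\dots,4m\}$ in which distinct $i,j$ are adjacent
when $i+j\le5m$. The pairs with sum $4m+1$ form a perfect matching $M$ of $T$.
Our host is
\[
H=T-M.
\]
The vertices $1,\dots,m$ form the \emph{core}. Each of them is adjacent in $T$
to every other vertex, and no edge of $M$ joins two of them. In $H$, therefore,
the core is a clique and every other vertex is adjacent to all of it with at
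most one exception. In particular $H$ is connected.

Put $h=\lfloor 5m/2\rfloor$. Call an index $i$ with $1\le i<4m$ \emph{tied} if
$i<m$ or $i=h$.

\begin{lemma}
\label{lem:tied}
If $i$ is tied, then $i$ and $i+1$ have the same neighbors in $T$ outside
$\{i,i+1\}$. Otherwise these neighborhoods differ in exactly one vertex,
$5m-i$, which is adjacent to $i$. The indices $i$ and $4m-i$ are never both
tied.
\end{lemma}

\begin{proof}
A vertex $j\notin\{i,i+1\}$ is adjacent to just one of $i$ and $i+1$ exactly
when $j=5m-i$, and it is then adjacent to $i$. The positive number $5m-i$
exceeds $4m$ exactly when $i<m$, and lies in $\{i,i+1\}$ exactly when $i=h$.
For the last assertion, $i<m$ gives $4m-i>3m>h$, while $m<4m-h<h$.
\end{proof}

\section{Comparisons of consecutive vertices}
\label{sec:compare}

For $1\le i<4m$ put $\Delta_i=d_F^H(i)-d_F^H(i+1)$.

\begin{lemma}
\label{lem:steps}
The differences $\Delta_i$ satisfy the following bounds.
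\begin{enumerate}
\item[(a)] If $i$ is not tied, then $\Delta_i\ge2$.
\item[(b)] If $i<m$, or if $i=h$ and $F$ is noncomplete, then $\Delta_i\ge1$.
\item[(c)] If $F$ is complete, then $\Delta_h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=i$ and $v=i+1$. Their partners in $M$ are $x=4m+1-i$ and $y=4m-i$,
respectively, so $x=y+1$. If $u$ is not tied, let $w=5m-u$ be its extra
neighbor from Lemma~\ref{lem:tied}. If $y$ is not tied, let $z=5m-y$ be its
extra neighbor. At least one of $w,z$ is defined, and we ignore a vertex or
edge that is undefined. Since $w=y+m$ and $z=u+m$, neither lies in
$\{u,v,x,y\}$.

Remove from the core the ends of the at most four edges of $M$ that meet
$\{u,v,w,z\}$. What remains is a clique $C$ of at least $m-8$ vertices,
disjoint from $\{u,v,x,y,w,z\}$ and completely joined to it in $H$.

If $i=2m$, then $i$ is not tied and $uv\in M$. Renaming $v$ as $u$ turns $H-u$
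into $(H-v)-uw$, so by \eqref{eq:delete} the number $\Delta_i$ counts the
copies in $H-v$ that use $uw$. Any $k-2$ vertices of $C$ form a clique with $u$
and $w$, and \eqref{eq:size2} gives $\Delta_i\ge2$.

Now let $i\ne2m$, so that $u,v,x,y$ are distinct. Let $G$ be the graph $H-v$
with the edge $ux$ restored. The vertices $u,x,y$ have the same neighbors in
$G$ as in $T-v$; in particular $uy$ is an edge of $G$. By Lemma~\ref{lem:tied},
\[
H-v=G-ux\qquad\text{and}\qquad H-u\cong G-uy-uw,
\]
where the isomorphism renames $v$ as $u$. By \eqref{eq:delete}, $\Delta_i$ is
the number of copies in $G$ that use $uy$ or $uw$, minus the number that use
$ux$. Lemma~\ref{lem:tied} also shows that exchanging $x$ and $y$ is an
automorphism of $G-yz$. Among the copies that do not use $yz$, therefore, as
many use $ux$ as use $uy$. Cancelling these gives
\begin{equation}
\label{eq:identity}
\Delta_i=\alpha+\beta-\gamma,
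\end{equation}
where
\begin{align*}
\alpha&=\#\{\text{copies in $G$ using $uw$ but not $uy$}\},\\
\beta&=\#\{\text{copies in $G$ using both $uy$ and $yz$}\},\\
\gamma&=\#\{\text{copies in $G$ using both $ux$ and $yz$}\}.
\end{align*}
Here $\alpha=0$ if $w$ is undefined, and $\beta=\gamma=0$ if $z$ is undefined.
A copy counted by $\gamma$ contains the four vertices $u,x,y,z$, so
$\gamma\le R$.

For (a), any $k-2$ vertices of $C$ form a clique with $u$ and $w$, and this
clique avoids $y$. Hence $\alpha\ge R+2$ by \eqref{eq:size2}.

For (b), the index $i$ is tied, so $z$ is defined. Take $u,y,z$ together with
any $k-3$ vertices of $C$. All pairs in this set are adjacent in $G$, except
possibly $uz$. If $i<m$, then $u+z=2i+m<3m$, so $uz$ is an edge as well;
otherwise $F$ is noncomplete. In either case Section~\ref{sec:prelim} provides
a copy on this set that uses $uy$ and $yz$. Hence $\beta>R$ by \eqref{eq:size}.

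For (c), a copy counted by $\gamma$ is a complete graph containing $u$ and $y$.
It therefore uses $uy$, and so $\gamma\le\beta$.
\end{proof}

For noncomplete $F$, Lemma~\ref{lem:steps} gives
\[
d_F^H(1)>d_F^H(2)>\dots>d_F^H(4m),
\]
which proves Theorem~\ref{thm:main} for such patterns.

\section{The complete pattern}
\label{sec:complete}

Let $F=K_k$. By Lemma~\ref{lem:steps}, the $F$-degrees of $1,\dots,4m$ decrease
strictly, except that those of $h$ and $h+1$ may be equal. The last of them
exceeds $1$, because $\{2,\dots,m,4m\}$ is a clique on more than $k$ vertices.

The partner of $h$ in $M$ lies outside the core, so $\{1,\dots,k-2,h\}$ is a
clique of $H$. Add a new vertex adjacent to exactly these $k-1$ vertices. This
creates exactly one new copy. The new vertex has $F$-degree $1$, the
$F$-degrees of $1,\dots,k-2$ and $h$ rise by $1$, and all others are unchanged.
Raising the initial segment $1,\dots,k-2$ preserves the order. Raising $h$
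places it strictly above $h+1$ and leaves it strictly below $h-1$, since
$\Delta_{h-1}\ge2$. The resulting graph is connected and $F$-irregular, and
Theorem~\ref{thm:main} is proved.

The first assertion below recovers the theorem of Dovzhenok and
Filuta~\cite{dovzhenokfiluta2026}.

\begin{corollary}
\label{cor:infinite}
Every connected graph $F$ on at least three vertices has infinitely many
pairwise nonisomorphic connected $F$-irregular hosts. Moreover, for each
$K\ge3$ and all sufficiently large $m$, the graph $H$ is $F$-irregular
simultaneously for all connected noncomplete $F$ on at most $K$ vertices.
\end{corollary}

\begin{proof}
The conditions on $m$ involve only the order of $F$ and hold for all large $m$.
The graph $H$ depends only on $m$, and the hosts have $4m$ or $4m+1$ vertices.
\end{proof}

\section{Tools and verification}

This paper was written by an AI system. No step of the proof relies on machine
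computation or on a cited result. The proof has not been formalized.

\begin{thebibliography}{9}

\bibitem{behzad1967}
M.~Behzad and G.~Chartrand, \emph{No graph is perfect},
Amer. Math. Monthly \textbf{74} (1967), 962--963.

\bibitem{chartrand1988}
G.~Chartrand, P.~Erd\H{o}s and O.~R. Oellermann,
\emph{How to define an irregular graph},
College Math. J. \textbf{19} (1988), 36--42.

\bibitem{chartrand1987}
G.~Chartrand, K.~S. Holbert, O.~R. Oellermann and H.~C. Swart,
\emph{$F$-degrees in graphs}, Ars Combin. \textbf{24} (1987), 133--148.

\bibitem{dovzhenoknote2026}
T.~Dovzhenok, \emph{A short note on $K_n$-irregular graphs},
arXiv:2609.30355 (2026).

\bibitem{dovzhenokfiluta2026}
T.~Dovzhenok and A.~Filuta,
\emph{A complete proof of the strong conjecture about $F$-irregular graphs},
arXiv:2609.19245 (2026).

\bibitem{dovzhenok2024}
T.~S. Dovzhenok, A.~V. Filuta and N.~E. Chuhai,
\emph{On some results of the study of $F$-irregular graphs in the class of
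biconnected graphs $F$},
J. Belarusian State Univ. Math. Inform. (2024), no.~2, 54--64.

\bibitem{schreib2026}
J.~A. Schreib, \emph{A construction of $F$-irregular graphs},
arXiv:2609.07745 (2026).

\bibitem{zhang2026}
Z.~Zhang, \emph{The cofinite regularity spectrum of $F$-irregular graphs},
arXiv:2611.10557 (2026).

\end{thebibliography}

\end{document}
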